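\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\low}{\mathsf{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Second moments of Rankin--Selberg convolutions without shifted double Dirichlet series}
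\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for every level $N$, of the asymptotic formula of Hoffstein and Lee for the second moment of Rankin--Selberg convolutions at $\frac12+it$, taken over Maass forms with spectral parameter within $T^\alpha$ of $T$. For $|t|\le T^{1-\alpha}$ we obtain their error term in full. For larger $t$ they state an additional saving that grows with the weight. We do not prove that saving, and we identify the two slips from which it arises. We also correct one leading coefficient by a factor of $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hoffstein and Lee \cite{HL} evaluated the average of a product of two Rankin--Selberg convolutions over a short window in the spectrum of $\Gamma_0(N)\backslash\HH$. This paper gives a shorter proof, which quotes none of their intermediate results. In part of the range our error term is weaker than the one they state, and \S\ref{ss:compare} says exactly where. We first fix the notation.

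\subsection{The spectrum of $L^2(\Gamma_0(N)\backslash\HH)$}
For each cusp $\fa$ fix a scaling matrix $\sigma_\fa$, with $\sigma_\infty=1$, and let $E_\fa(z,s)$ be its Eisenstein series. Let $\{u_j\}$ be a basis of Maass cusp forms with eigenvalues $\frac14+r_j^2$, orthonormal for the Petersson inner product $\br{\cdot,\cdot}$. We treat the two parts of the spectrum together by writing
\[
\int\Psi(u)\,du=\sum_j\Psi(u_j)+\sum_\fa\frac1{4\pi}\int_{-\infty}^\infty\Psi\big(E_\fa(*,\tfrac12+ir)\big)\,dr .
\]
In such an integral $r$ is the spectral parameter of $u$. The non-constant part of $u(\sigma_\fa z)$ is
\[
\sum_{n\ne0}\rho_\fa(n)\sqrt y\,K_{ir}(2\pi|n|y)e(nx),\qquad z=x+iy .
\]

\subsection{The second moment}
Let $f$ and $g$ be holomorphic newforms for $\Gamma_0(N)$ of even weight $k\ge4$. Let $a_\fa(n)=A_\fa(n)n^{(k-1)/2}$ and $b_\fa(n)=B_\fa(n)n^{(k-1)/2}$ be the Fourier coefficients of $f|\sigma_\fa$ and $g|\sigma_\fa$. Put $\zeta^{(N)}(s)=\zeta(s)\prod_{p\mid N}(1-p^{-s})$ and
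\[
\cL(s,f\times u)=\zeta^{(N)}(2s)\sum_{n\ge1}\frac{A_\infty(n)\rho_\infty(n)}{n^s}.
\]
The moment in question is
\[
S(s,t)=\int\frac{h(r)}{\cosh\pi r}\,\cL(\tfrac12+it,f\times u)\,\overline{\cL(\bar s,g\times u)}\,du,
\]
where, with $G=T^\alpha$ and $1\le R<T^2$,
\begin{equation}\label{e:h}
h(r)=\Big(e^{-(r-T)^2/G^2}+e^{-(r+T)^2/G^2}\Big)\frac{r^2+\frac14}{r^2+R}.
\end{equation}

We abbreviate $\Gamma(a;b)=\Gamma(a+b)\Gamma(a-b)$ and $\br x=1+|x|$. The letters $\epsilon$, $B$ and $C$ denote an arbitrarily small, an arbitrarily large, and a suitable positive constant. Implied constants may depend on $N$, $k$, $\epsilon$, $B$ and the exponent $\beta$ below.

\subsection{The main term, for $N=1$ and for general $N$}
Put $w_1=it$ and $w_2=s-\frac12$, and let
\[
H_0(\xi)=\frac1{\pi^2}\int_{-\infty}^\infty h(r)\,r\tanh(\pi r)\frac{\Gamma(\frac k2+w_1+\xi;ir)}{\Gamma(\frac k2+w_1;ir)}\,dr,
\qquad
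D_\fa(s)=\sum_{n\ge1}\frac{A_\fa(n)\overline{B_\fa(n)}}{n^s}.
\]
Thus $L(s,f\times\bar g)=\zeta^{(N)}(2s)D_\infty(s)$. The main term is a sum over two signs $\delta_1,\delta_2=\pm1$:
\begin{equation}\label{e:M}
\cM(s,t)=\sum_{\delta_1,\delta_2}Z_{\delta_1\delta_2}(w_1,w_2)\,(2\pi)^{-2\xi}H_0(\xi),
\qquad \xi=(\delta_1-1)w_1+(\delta_2-1)w_2,
\end{equation}
where
\[
Z_{\delta_1\delta_2}(w_1,w_2)=\zeta(1+2\delta_1w_1)\zeta(1+2\delta_2w_2)\sum_\fa\kappa_\fa^{\delta_1}(w_1)\kappa_\fa^{\delta_2}(w_2)D_\fa(1+\delta_1w_1+\delta_2w_2).
\]
When $N=1$ there is one cusp and $\kappa_\infty^\pm=1$. In general write $\fa=1/(cq)$ with $q\mid N$ and $(c,N)=1$, so that $q=N$ is the cusp $\infty$. Then
\begin{align*}
\kappa^+_\fa(w)&=\mathbf 1_{q=N}\prod_{p\mid N}(1-p^{-1-2w}),\\
\kappa^-_\fa(w)&=N^{-\frac12-w}\Big(\frac q{(q,N/q)}\Big)^{\frac12-w}\prod_{p\mid N/q}(1-p^{-2w})\prod_{p\mid N,\ p\nmid N/q}(1-p^{-1}).
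\end{align*}
Written out, the four terms of \eqref{e:M} are those of \cite[Theorem 1.3]{HL}. Their poles cancel (Lemma~\ref{l:poles}), and $\cM$ is defined there by continuity.

\subsection{Statement of the main result}
\begin{theorem}\label{t:main}
Let $N\ge1$, $\beta<1$ and $\frac13\le\alpha\le\frac23$. Let $T$ be large, $|t|\le T^\beta$ and $t'=\pm t$, and put $Q=T^{1-\alpha}+|t-t'|$. Then $\cM(\frac12-it',t)\ll T^{1+\alpha+\epsilon}$ and
\begin{equation}\label{e:main}
S(\tfrac12-it',t)=\cM(\tfrac12-it',t)+O\big(T^{\alpha+\epsilon}Q\,(Q+|t|)^{1/2}\big).
\end{equation}
Moreover
\[
\cM(\tfrac12,0)=\frac{T^2}{T^2+R}\,T^{1+\alpha}P_d(\log T)+O(T^{2\alpha+\epsilon}),
\]
where $P_d$ is a polynomial of degree $d=2$ if $f\ne g$ and $d=3$ if $f=g$. Its leading coefficient is
\begin{equation}\label{e:c}
c_{f,g}=\frac2{d!}\cdot\frac{2^{d+1}}{\pi^{3/2}\zeta(2)}\prod_{p\mid N}\frac{1-p^{-1}}{1+p^{-1}}\cdot
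\begin{cases}L(1,f\times\bar g)&\text{if }f\ne g,\\ \Res_{s=1}L(s,f\times\bar f)&\text{if }f=g.\end{cases}
\end{equation}
\end{theorem}

\subsection{Comparison with the statement of Hoffstein and Lee}\label{ss:compare}
Take $|t|=T^\beta$ or $t=0$. Our error term is $O(T^{1+\alpha-\sigma+\epsilon})$, and that of \cite[Theorems 1.1 and 1.4]{HL} is $O(T^{2\alpha}+T^{1+\alpha-\sigma+\epsilon})$, with the following savings $\sigma$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{range}&\text{Theorem \ref{t:main}}&\text{stated in \cite{HL}}\\ \hline
\beta\le1-\alpha\text{ or }t=0&\frac{3\alpha-1}2&\frac{3\alpha-1}2\\
1-\alpha<\beta<2\alpha,\ t'=t&\frac{2\alpha-\beta}2&(2\alpha-\beta)\frac{k+1}2\\
1-\alpha<\beta<\frac{1+\alpha}2,\ t'=-t&1-\frac{3\beta}2&1-\frac{3\beta}2+(1+\alpha-2\beta)\frac k2
\end{array}
\]
In the first range we recover their bound, and improve it for $\alpha>\frac35$. In the other two we obtain their saving with $k$ replaced by $0$. Because of their term $T^{2\alpha}$, this implies their bound when $\beta<4\alpha-2$ and $\beta<\frac{2\alpha}3$ respectively. \emph{Elsewhere in these two ranges we fall short of the printed statement: we do not prove the savings that depend on $k$.} In particular, in the third range we save a power of $T$ only for $\beta<\frac23$.

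Those savings are not established by the argument of \cite{HL} either. They enter at two places.
\begin{itemize}
\item In \cite[\S3.5]{HL} the exponent $1+\frac\beta2$ is obtained and then restated as $1+\alpha-(2\alpha-\beta)\frac{k+1}2$. The two agree only for $k=0$.
\item In \cite[\S4.3]{HL} poles are found at $\Re v=\frac{1-k}2+m$ for $m\ge0$, but the first of them is then placed at $\Re v=\frac12$. At $\Re v=\frac{1-k}2$ the weight cancels from the exponents computed there, and they become ours.
\end{itemize}
We do not claim that the printed bounds are false. For $\alpha$ near $\frac13$ and large $k$, however, they give an error $T^{2\alpha}$, barely more than the square root of the number of terms in the moment. We know no way to prove that.

There are two corrections at $t=0$. The leading coefficient in \cite{HL} lacks the factor $2/d!$ of \eqref{e:c}, so it is three times too large when $f=g$. The factor $T^2/(T^2+R)$ is also omitted there, which is harmless if $R=o(T^2)$.

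\subsection{An application, and earlier work}
The weaker exponents still give the hybrid Weyl type bound.

\begin{corollary}
If $u_j$ is a newform of level $N$ with $r_j$ large, and $|t|\le r_j^\beta$ with $\beta<1$, then
\[
L(\tfrac12+it,f\times u_j):=\rho_\infty(1)^{-1}\cL(\tfrac12+it,f\times u_j)\ll r_j^{1/2+\epsilon}\big(r_j^{2/3}+|t|\big)^{1/4}.
\]
\end{corollary}
\begin{proof}
Take $g=f$, $t'=t$, $T=r_j$, $R=1$ and $\alpha=\frac13$. Terms with real $r$ are non-negative, and the others are negligible by \eqref{e:poly} below. Keep one term and use $|\rho_\infty(1)|^2\gg r_j^{-\epsilon}\cosh\pi r_j$ \cite{Iw90}.
\end{proof}

For $N=1$ this bound is due to Jutila and Motohashi \cite{JM}, and for fixed $t$ to Lau, Liu and Ye \cite{LLY}, following Sarnak \cite{Sa}. We keep the strategy of these papers and of \cite{HL}: reduce to shifted convolution sums, expand them spectrally as Selberg and Good did, and apply the large sieve.

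Proposition~\ref{p:first} is a version, at an arbitrary cusp, of the first moment formula of Hoffstein, Lee and Nastasescu \cite{HLN}, who use the Kuznetsov formula. We read it off from a Fourier coefficient of $f$ times an Eisenstein series, as is done for holomorphic families in \cite{GZ,Ne}. The use of the reflection formula in Lemma~\ref{l:H} is modelled on \cite[Chapter 3]{Mo}. Obtaining the main terms from an approximate functional equation is familiar from \cite{KMV}, and their symmetric form $\cM^*$ in \S\ref{s:main} is the one predicted by \cite{CFKRS}.

Among recent papers, H.~Wang and X.~Wang \cite{WW} prove an analogous asymptotic formula in the weight aspect, for $N=1$ and $t=0$. Z.~Wang \cite{Wa} proves an upper bound at level one in which both forms vary.

\subsection{An outline of the paper}
In \cite{HL} two shifted double Dirichlet series are continued to the critical line, one of them by the method of \cite{HHR}. This requires factoring dual $L$-functions attached to oldforms and Eisenstein series. It also produces many residual terms, among which half of the main term must be found.

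We continue no such series. An approximate functional equation (\S\ref{s:prelim}) moves the second $L$-function into the region of absolute convergence. There, two uses of the Mellin transform of $e^{\pm y}K_\nu(y)$ give an exact formula covering both signs of the shift (\S\ref{s:identity}). Its off-diagonal part is bounded by one contour shift and Cauchy's inequality (\S\ref{s:OD}). All four main terms come from its diagonal part (\S\ref{s:main}). The proof is completed in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Quoted results}
For $K,Y\ge1$ and complex numbers $c_\ell$, the spectral large sieve \cite[Theorem 2]{DI} states that
\begin{equation}\label{e:sieve}
\int_{|r|\le K}\Big|\sum_{Y\le|\ell|<2Y}c_\ell\,\rho_\fa(\ell)\Big|^2\frac{du}{\cosh\pi r}\ll(K^2+Y^{1+\epsilon})\sum_\ell|c_\ell|^2 .
\end{equation}
(For $\ell<0$ replace $u$ by $\bar u$.) For $V=y^kf\bar g$, a theorem of Good \cite{Go} gives, after polarization,
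\begin{equation}\label{e:good}
\int_{|r|\le K}|\br{V,u}|^2\cosh(\pi r)\,du\ll K^{2k+\epsilon}.
\end{equation}
Both estimates are also inputs in \cite{HL}. The finitely many non-real $r_j$ satisfy $|r_j|\le\frac7{64}$ \cite{KS}.

From Rankin--Selberg theory we use $\sum_{n\le Y}(|A_\fa(n)|^2+|B_\fa(n)|^2)\ll Y$ and the following facts. The series $D_\fa(s)$ is holomorphic for $\Re s\ge\frac12$, except for a simple pole at $s=1$ when $f=g$. The residue is independent of $\fa$. The convexity bound
\begin{equation}\label{e:convex}
D_\fa(s)\ll\big(1+|s-1|^{-1}\big)\br s^{\max(0,\,2-2\Re s)+\epsilon}\qquad(\Re s\ge\tfrac12+\epsilon)
\end{equation}
follows from the Eisenstein part of \eqref{e:good} by the Phragm\'en--Lindel\"of principle.

Put $c_+(v,\nu)=\cos\pi\nu$ and $c_-(v,\nu)=\cos\pi v$. By \cite[\S6.8]{Er},
\begin{equation}\label{e:mellin}
\int_0^\infty e^{\pm y/2}K_\nu(y/2)\,y^v\,\frac{dy}y=\cB_\pm(v,\nu):=\pi^{-1/2}\,\Gamma(v;\nu)\,\Gamma(\tfrac12-v)\,c_\pm(v,\nu).
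\end{equation}
This holds for $\Re v>|\Re\nu|$, with $\Re v<\frac12$ also required for the upper sign. Note that $\cB_-(v,\nu)=\sqrt\pi\,\Gamma(v;\nu)/\Gamma(v+\frac12)$.

Let $\varphi$ be even, holomorphic and of Gaussian decay in a strip $|\Im r|\le A$, where $A>\frac12$. Kontorovich--Lebedev inversion \cite[\S5.14]{Le} states that
\begin{equation}\label{e:KL}
\Omega(y)=\frac1{\pi^2}\int_{-\infty}^\infty\varphi(r)K_{ir}(y)\,r\sinh(\pi r)\,dr
\quad\text{satisfies}\quad
\int_0^\infty\Omega(y)K_{ir}(y)\frac{dy}y=\varphi(r)
\end{equation}
for $|\Im r|<\frac12$. Here $\Omega(y)\ll_\varphi\min(y^A,e^{-y})$; for small $y$, write $K_{ir}$ in terms of $I_{\pm ir}$ and shift the line. Finally, for $r$ in the spectrum,
\begin{equation}\label{e:K}
\sqrt y\,e^y|K_{ir}(y)|\ll e^{-|r|/\sqrt{1+y}},
\end{equation}
as one sees by shifting the line in $K_{ir}(y)=\frac12\int_\R e^{-y\cosh x+irx}dx$ by $\pm i/\sqrt{1+y}$.

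\subsection{The approximate functional equation}
Let $\zeta^*(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ and
\[
E(z;w)=\zeta^*(1+2w)\kappa^+_\infty(w)E_\infty(z,\tfrac12+w),\qquad
\gamma(w,r)=(2\pi)^{-2w}\,\Gamma(\tfrac k2+w;ir).
\]
The operator $\low=-2iy^2\,\partial/\partial\bar z$ commutes with the action of $\SL_2(\R)$ and lowers the weight by $2$. It satisfies
\begin{equation}\label{e:low}
\low\big(\varphi(y)e(\ell z)\big)=y^2\varphi'(y)e(\ell z),\qquad \low^{k/2}y^s=\frac{\Gamma(s+\frac k2)}{\Gamma(s)}\,y^{s+k/2}.
\end{equation}
So $f\,\low^{k/2}E$ is invariant under $\Gamma_0(N)$ and decays rapidly at the cusps. Define
\[
\Lambda_f(w,u)=(4\pi)^{k/2}\br{f\,\low^{k/2}E(*;w),u}.
\]

\begin{lemma}\label{l:eis}
We have
\begin{equation}\label{e:fourier}
E(\sigma_\fa z;w)=\sum_{\delta=\pm}\zeta^*(1+2\delta w)\kappa^\delta_\fa(w)y^{\frac12+\delta w}+\sum_{\ell\ne0}\tau_\fa(\ell)\sqrt y\,K_w(2\pi|\ell|y)e(\ell x),
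\end{equation}
with $\tau_\fa(\ell)\ll|\ell|^{|\Re w|+\epsilon}$ uniformly in $\Im w$. The function $\Lambda_f(w,u)$ is entire and bounded in vertical strips. For $\delta=\pm$ and $\Re w>1$,
\begin{equation}\label{e:unfold}
\Lambda_f(\delta w,u)=\gamma(w,r)\zeta(1+2w)\sum_\fa\kappa_\fa^\delta(\delta w)\sum_{n\ge1}\frac{A_\fa(n)\overline{\rho_\fa(n)}}{n^{1/2+w}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E^*(z;w)$ denote $E(z;w)$ for $N=1$. It satisfies \eqref{e:fourier} with $\kappa^\pm=1$ and $\tau(\ell)=2\sum_{ab=|\ell|}(a/b)^w$. Its only poles are at $w=\pm\frac12$, with constant residues. M\"obius inversion gives
\[
E(z;w)=\sum_{d\mid N}\mu(d)(Nd)^{-\frac12-w}E^*(Nz/d;w).
\]
Since $\low$ kills constants, $\Lambda_f$ is entire, and the Fourier expansion shows that it is bounded in vertical strips.

The cusp $\fa=1/(cq)$ has width $N/(q^2,N)$. Hence $\frac Nd\sigma_\fa z$ is $\SL_2(\Z)$-equivalent to a real translate of $mz$, where $m$ is the integer $d\,(q,N/d)^2/(q^2,N)$. This gives \eqref{e:fourier}, with $\sum_d\mu(d)(Nd)^{-1/2-w}m^{1/2+\delta w}$ in place of $\kappa_\fa^\delta(w)$. For squarefree $d$ we have $(q,N/d)=q/\prod_{p\mid d,\,p\nmid N/q}p$, so this sum factors over the primes and equals $\kappa_\fa^\delta(w)$.

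For either sign, $E(z;\delta w)=\zeta^*(1+2w)\sum_\fa\kappa^\delta_\fa(\delta w)E_\fa(z,\frac12+w)$. For $\delta=+$ this is the definition, and for $\delta=-$ it is the functional equation of $E_\infty$ \cite[Chapter 6]{Iw}. Unfolding, with \eqref{e:low} and \eqref{e:mellin}, gives \eqref{e:unfold}.
\end{proof}

Thus $\Lambda_f(w,u)=\gamma(w,r)\cL(\frac12+w,f\times u^*)$, where $u^*(z)=\overline{u(-\bar z)}$. The map $u\mapsto u^*$ permutes the Eisenstein series and takes $\{u_j\}$ to another orthonormal eigenbasis. Therefore
\begin{equation}\label{e:S}
S=\int\frac{h(r)}{\cosh\pi r}\,\frac{\Lambda_f(w_1,u)\,\overline{\Lambda_g(\bar w_2,u)}}{\gamma(w_1,r)\gamma(w_2,r)}\,du .
\end{equation}
For $|\Re w_0|\le1$, Cauchy's theorem gives the approximate functional equation
\begin{equation}\label{e:afe}
\Lambda_f(w_0,u)=\sum_{\delta=\pm}\frac1{2\pi i}\int_{(3/2)}\Lambda_f(\delta w,u)\,\frac{e^{(w-\delta w_0)^2}}{w-\delta w_0}\,dw .
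\end{equation}
Combined with \eqref{e:unfold}, \eqref{e:sieve} and Stirling's formula, it yields the crude bound
\begin{equation}\label{e:poly}
\int_{|r|\le K}|\cL(\tfrac12+w_0,f\times u)|^2\frac{du}{\cosh\pi r}\ll(K+|w_0|)^C .
\end{equation}

\subsection{Two reductions}\label{ss:red}
First we move away from the poles of the $Z_{\delta_1\delta_2}$. Both $S$ and $\cM$ are holomorphic in $(w_1,w_2)$, the latter by Lemma~\ref{l:poles}. By the maximum principle it suffices to prove our bounds on a torus surrounding $(it,-it')$. With $\varrho=1/\log T$, take radii $\varrho,2\varrho$ about this point if $|t|\ge10\varrho$, and radii $20\varrho,40\varrho$ about the origin otherwise. So from now on
\[
w_1-it,\ w_2+it'\ll\varrho\qquad\text{and}\qquad w_1,\ w_2,\ w_1\pm w_2\gg\varrho .
\]
In particular $Z_{\delta_1\delta_2}(w_1,w_2)\ll T^\epsilon$, by \eqref{e:convex}.

Next we multiply $h$ by
\[
\chi(r)=\big(1-e^{-r^2-R}\big)\sum_\pm\frac{(1+e^{\mp2\pi r})^2}{\sqrt\pi}\int_{T/2}^\infty e^{-(x\mp r)^2}dx .
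\]
For real $r$ we have $\chi\ll1$, and $\chi=1+O(e^{-|r|})$ if $|r|\ge\frac34T$. Hence $h-h\chi\ll(T\br r)^{-B}$ on $\R$ and at the non-real $r_j$. By \eqref{e:poly}, $S$ changes negligibly, that is, by $O(T^{-B})$. So does $\cM$: in \eqref{e:M} we have $|\Im(w_1+\xi)|\ge|t|-1$, so the gamma quotient is polynomially bounded.

We now write $h$ for $h\chi$. This function is even and entire, has double zeros on $i(\Z+\frac12)$, and satisfies
\begin{equation}\label{e:hbound}
\begin{aligned}
h(r)&\ll e^{-(|\Re r|-T)^2/G^2}&&\text{if }|\Im r|\le3,\text{ or if }|\Re r|\ge\tfrac34T\text{ and }|\Im r|\le2G,\\
h(r)&\ll e^{-T^2/20}&&\text{if }|\Im r|\le3\text{ and }|\Re r|\le\tfrac14T .
\end{aligned}
\end{equation}

\subsection{The transform $H$}
Define
\[
h_w(r)=\frac{h(r)\,\gamma(w,r)}{\cosh(\pi r)\gamma(w_1,r)\gamma(w_2,r)},\qquad
H(\xi,w)=\frac1{\pi^2}\int_{-\infty}^\infty h_w(r)\gamma(\xi,r)\,r\sinh(\pi r)\,dr .
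\]
For $\Re\xi,\Re w>-\frac k2$ the function $H$ is holomorphic and symmetric, and $(2\pi)^{-2\xi}H_0(\xi)=H(w_1+\xi,w_2)$.

\begin{lemma}\label{l:H}
Let $-\frac12\le\Re w\le\frac32$ and $|\Im w|\le|t|+3\log T$. Then $H(\xi,w)$ continues holomorphically to $\Re(\xi+w)>-\frac k2-1$. For $-\frac k2-\frac34\le\Re(\xi+w)\le2$ we have $H(\xi,w)\ll_Te^{-3|\Im\xi|}$ and
\[
H(\xi,w)\ll G\,T^{1+2\Re(\xi+w)}\br{\Im(\xi+w)/Q}^{-B}.
\]
\end{lemma}

\begin{proof}
Put $\nu=\frac k2+\xi$ and $A=1+\Re w$. For $|\Im r|\le A$ the function $h_w$ is even and holomorphic, and it vanishes on $i(\Z+\frac12)$. For $\Re\nu>0$, multiply the integrand by $\omega(r)=1+i\tan(\pi\nu)\coth(\pi r)$, which only adds an odd function. The reflection formula and a shift of the line give
\begin{equation}\label{e:Hcont}
H(\xi,w)=\frac{i(2\pi)^{-2\xi}}{\pi\cos\pi\nu}\int_{\Im r=-A}h_w(r)\,r\,\frac{\Gamma(\nu+ir)}{\Gamma(1-\nu+ir)}\,dr .
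\end{equation}
This continues $H$ to $\Re\nu>-A$. If $\nu$ is a negative half-integer, the gamma quotient is an even rational function with simple poles in $i(\Z+\frac12)$. The integrand is then odd and holomorphic, so the integral vanishes and $H$ has no pole. Applying the maximum principle to $T^{-2\xi}H$ on small discs, we may keep $\nu$ away from $\Z+\frac12$.

Write $\tau=\Im\xi$ and $x=\Re r$. By \eqref{e:hbound} and Stirling's formula, the integrand of \eqref{e:Hcont}, including the factor in front, is
\[
\ll(T\br r\br\tau)^C\exp\big(-(|x|-T)^2/G^2-\pi\max(0,|\tau|-|x|)\big).
\]
If $x\tau\ge0$, the maximum can be replaced by $|\tau|$. This proves the first bound. It also shows that, up to $O((T\br\tau)^{-B})$, we need only consider $|\tau|\le2T$ and the two segments $\big||x|-T\big|\le T/4$.

We move these segments vertically by at most $G$. The connecting pieces are negligible by \eqref{e:hbound}. The function $\omega(r)\tanh\pi r$ has period $i$, and
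\begin{equation}\label{e:step}
\frac{\gamma(\xi,r-i)}{\gamma(\xi,r)}=\frac{\nu+ir}{\nu-1-ir},\qquad
\Big|\frac{\nu+ir}{\nu-1-ir}\Big|=\frac{|r+\tau|+O(1)}{|r-\tau|+O(1)} .
\end{equation}

Suppose that $T/2<|\tau|\le2T$. Only the segment with $x\tau<0$ matters, and there are no poles below it. By \eqref{e:step}, each unit step downward multiplies the quotient of the four $\gamma$'s by a factor of modulus at most $\frac5{11}+o(1)$. After $\lfloor G\rfloor$ steps the integral is negligible.

Suppose that $|\tau|\le T/2$. On the segments the integrand is $\ll|h(r)|T^{1+2\Re(\xi+w)}$, which proves the second bound for $B=0$. Let $\vartheta(\tau)=\log|(r+\tau)/(r-\tau)|$. This function is odd, and its derivative has the sign of $x$ and size $\asymp1/T$. Since $\Im(w_1+w_2)\ll Q$, a unit step downward changes the logarithm of the modulus of the quotient by
\[
\vartheta(\tau)+\vartheta(\Im w)-\vartheta(\Im w_1)-\vartheta(\Im w_2)+O(1/T)=\vartheta(\tau)-\vartheta(-\Im w)+O(Q/T).
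\]
If $\lambda=\Im(\xi+w)$ satisfies $|\lambda|\ge CQ$, this has constant sign on each segment and size $\asymp|\lambda|/T$. Taking $\lfloor T/Q\rfloor\le G$ steps in the favourable direction gains a factor $e^{-|\lambda|/(CQ)}$.
\end{proof}

\section{From the first moment to the second moment}\label{s:identity}

Apply \eqref{e:afe} and \eqref{e:unfold} to the factor containing $g$ in \eqref{e:S}. This gives
\begin{equation}\label{e:S2}
S=\sum_{\delta=\pm}\sum_\fa\frac1{2\pi i}\int_{(3/2)}\zeta(1+2w)\kappa^\delta_\fa(\delta w)\,S_\fa(w)\,W_\delta(w)\,dw,
\qquad W_\delta(w)=\frac{e^{(w-\delta w_2)^2}}{w-\delta w_2},
\end{equation}
where
\[
S_\fa(w)=\sum_{n\ge1}\frac{\overline{B_\fa(n)}}{n^{1/2+w}}\,\cK_\fa(n),\qquad
\cK_\fa(n)=\int h_w(r)\Lambda_f(w_1,u)\rho_\fa(n)\,du .
\]
By \eqref{e:poly} we may truncate the integrals to $|\Im(w-\delta w_2)|\le U$ with negligible error. We choose $U\in[\log T,2\log T]$ so that these ranges end at distance at least $1$ from $0$ and $\pm\Im w_1$. When the segments are moved later, the horizontal sides will be negligible because $W_\delta\ll e^{-U^2}$ there.

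In the rest of this section $w$ lies on one of these segments, and $\tau_\fa(\ell)$ refers to $E(z;w_1)$.

\subsection{The first moment}
Define
\[
\cH_\pm(v)=(2\pi)^{-2v}H(-v,w)\,\Gamma(v;w_1)\,c_\pm(v,w_1),\qquad
\phi_\pm(x)=\frac1{2\pi i}\int_{(1/4)}\cH_\pm(v)x^{-v}dv .
\]
By Lemma~\ref{l:H}, $\cH_\pm(v)$ is holomorphic and $\ll_Te^{-2|\Im v|}$ for $\frac14\le\Re v\le\frac k2+\frac94$.

\begin{proposition}\label{p:first}
For $n\ge1$,
\[
\cK_\fa(n)=\sum_{\delta=\pm}\zeta(1+2\delta w_1)\kappa_\fa^\delta(w_1)H(\delta w_1,w)\frac{A_\fa(n)}{n^{1/2+\delta w_1}}
+\frac1{n^{k/2}}\sum_{0\ne\ell<n}a_\fa(n-\ell)\tau_\fa(\ell)\,\phi_{\sgn\ell}\Big(\frac{|\ell|}n\Big).
\]
\end{proposition}

\begin{proof}
Let $\Phi=f\,\low^{k/2}E(*;w_1)$, and let $\Phi_n(y)$ be the coefficient of $e(nx)$ in $\Phi(\sigma_\fa z)$. Define $\Omega$ by \eqref{e:KL} with $\varphi=h_w$, so that $\Omega(y)\ll_T\min(y^{5/2},e^{-y})$. The Poincar\'e series $P$ at $\fa$ formed from $\sqrt y\,\overline{\Omega(2\pi ny)}e(nx)$ is bounded, and $\br{u,P}=h_w(r)\rho_\fa(n)$. Parseval's formula for $\br{\Phi,P}$ therefore reads
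\begin{equation}\label{e:parseval}
\cK_\fa(n)=(4\pi)^{k/2}\int_0^\infty\Omega(2\pi ny)\Phi_n(y)\,y^{-3/2}dy .
\end{equation}

In \eqref{e:fourier} write $e(\ell x)=e^{2\pi\ell y}e(\ell z)$ and invert \eqref{e:mellin}. Then apply \eqref{e:low} and multiply by $f|\sigma_\fa$. With $Y_v(y)=\pi^{-1/2}\Gamma(\frac{k+1}2-v)y^{(k+1)/2-v}$, the result is
\begin{multline*}
e^{2\pi ny}\Phi_n(y)=a_\fa(n)\sum_{\delta=\pm}\pi^{-\delta w_1}\zeta(1+2\delta w_1)\kappa_\fa^\delta(w_1)Y_{-\delta w_1}(y)\\
+\sum_{0\ne\ell<n}a_\fa(n-\ell)\tau_\fa(\ell)\frac1{2\pi i}\int_{(1/4)}\Gamma(v;w_1)c_{\sgn\ell}(v,w_1)(4\pi|\ell|)^{-v}Y_v(y)\,dv .
\end{multline*}
For $\ell<0$ the factor $\cos\pi v$ cancels the poles of $Y_v$. Moving to $\Re v=\frac k2+2$ shows that the inner integral is $\ll_T|\ell|^{-k/2-2}y^{-3/2}$, so \eqref{e:parseval} may be integrated term by term. By \eqref{e:mellin}, for $\Re v<\frac k2$,
\[
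(4\pi)^{k/2}\int_0^\infty\Omega(2\pi ny)e^{-2\pi ny}Y_v(y)\,y^{-3/2}dy=n^{-k/2}(n/\pi)^vH(-v,w).
\]
The proposition follows.
\end{proof}

\subsection{Spectral expansion of the shifted sums}
Define
\begin{equation}\label{e:kernel}
\tilde h_\pm(r,w)=\frac1{2\pi i}\int_{(\Re w+1/4)}\frac{\cH_\pm(v)}{\Gamma(k+w-v)}\,\cB_\mp(\tfrac12+w-v,ir)\,dv .
\end{equation}

\begin{proposition}\label{p:second}
We have
\[
S_\fa(w)=\sum_{\delta=\pm}\zeta(1+2\delta w_1)\kappa_\fa^\delta(w_1)H(\delta w_1,w)D_\fa(1+\delta w_1+w)+\OD_\fa(w),
\]
where
\begin{equation}\label{e:OD}
\OD_\fa(w)=(4\pi)^{k-\frac12}\sum_{\ell\ne0}\frac{\tau_\fa(\ell)}{|\ell|^{1/2+w}}\int\br{V,u}\,\rho_\fa(-\ell)\,\tilde h_{\sgn\ell}(r,w)\,du .
\end{equation}
\end{proposition}

\begin{proof}
Insert Proposition~\ref{p:first} into the definition of $S_\fa(w)$. Since $\phi_\pm(x)\ll_T\min(x^{-1/4},x^{-k/2-2})$, the double sum over $n$ and $\ell$ is dominated by $\sum_n|B_\fa(n)|n^{-3/2+\epsilon}$. We may therefore fix $\ell$, with sign $\pm$, and sum over $n$ first. Let
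\[
\psi(y)=\frac1{2\pi i}\int_{(1/4)}\frac{\cH_\pm(v)}{\Gamma(k+w-v)}\,y^{w-v}dv\ll_T\min(y,y^{-k/2-3/4}).
\]
Euler's integral for the gamma function gives
\[
n^{-k-w}\phi_\pm(|\ell|/n)=(4\pi)^k|\ell|^{-w}\int_0^\infty\psi(4\pi|\ell|y)\,y^ke^{-4\pi ny}\frac{dy}y .
\]
The coefficient of $e(-\ell x)$ in the spectral expansion of $V(\sigma_\fa z)$ gives
\[
y^k\sum_na_\fa(n-\ell)\overline{b_\fa(n)}e^{-4\pi ny}=e^{-2\pi\ell y}\int\br{V,u}\rho_\fa(-\ell)\sqrt y\,K_{ir}(2\pi|\ell|y)\,du .
\]
Integrate this identity against $\psi(4\pi|\ell|y)\,dy/y$. By \eqref{e:sieve}, \eqref{e:good} and \eqref{e:K}, the right side is $\ll_\ell\br y^{(k+1)/2+\epsilon}$ even with absolute values inside. So the integrations may be interchanged. By \eqref{e:mellin}, the integral over $y$ is then $(4\pi|\ell|)^{-1/2}\tilde h_\pm(r,w)$.
\end{proof}

\section{Analysis of $\OD_\fa(w)$}\label{s:OD}

In this section and in Proposition~\ref{p:diag} we assume that
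\begin{equation}\label{e:hyp}
Q^2(Q+|t|)\le36\,T^2 .
\end{equation}
The other case is reduced to this one in \S\ref{s:proof}. Put $X(r)=\min(\br r,Q)\,(Q+|t|)$.

\begin{lemma}\label{l:kernel}
Let $\epsilon\le x=\Re w\le\frac32$ and $\big||\Im w|-|t|\big|\le3\log T$. For $r$ in the spectrum, $\tilde h_\pm(r,w)$ is holomorphic in $w$ and
\[
\tilde h_\pm(r,w)\ll G\,T^{2|\Im r|+\epsilon}X(r)^x\br r^{\frac12-k}\br{r/Q}^{-2}.
\]
\end{lemma}

\begin{proof}
Write $v=\frac12+w+\eta+i\lambda$ with $\eta$ and $\lambda$ real, and let $\eta_0=\frac k2+\frac14$. In \eqref{e:kernel} we have $\eta=-\frac14$, and holomorphy in $w$ is clear. For $-\frac14\le\eta\le\eta_0$ the only poles are at $\eta+i\lambda=\pm ir+m$, with integers $m\ge0$. We move the contour to $\eta=\eta_0$, except that where $\big||\lambda|-|\Re r|\big|<1$ we indent it back to $\eta=-|\Im r|-\epsilon$. No pole is crossed.

Apply Stirling's formula on the new contour. The two cosines contribute $e^{\pi|t|+\pi|\lambda|}$ or $e^{\pi|\Im v|+\pi|r|}$. In both cases this is offset by the factor $e^{-\pi\max(|\Im v|,|t|)-\pi\max(|\lambda|,|r|)}$ from the gamma functions. Also
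\[
\br{\Im v+t}\br{\Im v-t}\ll T^\epsilon X(\lambda)\br{\lambda/Q}^2 .
\]
By Lemma~\ref{l:H}, the integrand is therefore
\[
\ll G\,T^{\epsilon-2\eta}X(\lambda)^{x+\max(\eta,0)}\br\lambda^{1+2\eta-k}\big(\br{\lambda+r}\br{\lambda-r}\big)^{-\frac12-\eta}\br{\lambda/Q}^{-B}.
\]
By \eqref{e:hyp} we have $X(\lambda)\br\lambda\ll T^2\br{\lambda/Q}$, so this is
\[
\ll G\,T^{2|\Im r|+\epsilon}X(\lambda)^x\br\lambda^{1+\eta-k}\big(\br{\lambda+r}\br{\lambda-r}\big)^{-\frac12-\eta}\br{\lambda/Q}^{-2}.
\]

The indentations have bounded length, and on them $\br\lambda\asymp\br r\asymp\br{\lambda+r}\br{\lambda-r}$. They contribute the stated bound.

On $\eta=\eta_0$ with $|\lambda|\ge|r|/2$, we have $\br{\lambda+r}\br{\lambda-r}\gg\br\lambda\br{|\lambda|-|r|}$ and $X(\lambda)/X(r)\ll\br\lambda/\br r$. As $x<k-\frac12$, the integrand is at most a multiple of the stated bound times $\br{|\lambda|-|r|}^{-1/2-\eta_0}$, which is integrable.

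On $\eta=\eta_0$ with $|\lambda|\le|r|/2$, use $1+\eta_0-k\le0$. This part is $\ll GT^{2|\Im r|+\epsilon}X(r)^x\br r^{-k-3/2}\min(|r|,Q)$, which is also admissible.
\end{proof}

\begin{proposition}\label{p:OD}
The terms $\OD_\fa(w)$ contribute $O\big(T^\epsilon GQ(Q+|t|)^{1/2}\big)$ to \eqref{e:S2}.
\end{proposition}

\begin{proof}
Split \eqref{e:OD} according to the sign of $\ell$, and into dyadic blocks $\br r\asymp K$, $|\ell|\asymp Y$. By Cauchy's inequality, \eqref{e:sieve}, \eqref{e:good} and Lemma~\ref{l:kernel}, the real $r$ in one block contribute
\[
\ll(TKY)^\epsilon\,G\,K^{1/2}\br{K/Q}^{-2}(K^2+Y)^{1/2}\big(X(K)/Y\big)^{\Re w}.
\]
If $Y\le X(K)$, move the segment in \eqref{e:S2} to $\Re w=\epsilon$. Otherwise leave it at $\Re w=\frac32$. Summing over $Y$ gives
\[
\ll(TK)^\epsilon\,G\,K^{1/2}\br{K/Q}^{-2}\big(K^2+X(K)\big)^{1/2}.
\]
The sum over $K$ is dominated by $K\asymp Q$, and gives the stated bound. In the same way the non-real $r_j$ contribute $\ll T^{7/32+\epsilon}G(Q+|t|)^{1/2}$. This suffices because $Q\ge T^{1/3}$.
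\end{proof}

\section{Analysis of the main term}\label{s:main}

We compare $\cM$ with a more symmetric expression $\cM^*$:
\[
\cM=\sum_{\delta_1,\delta_2}Z_{\delta_1\delta_2}H\big(\delta_1w_1+(\delta_2-1)w_2,\,w_2\big),\qquad
\cM^*=\sum_{\delta_1,\delta_2}Z_{\delta_1\delta_2}H(\delta_1w_1,\delta_2w_2).
\]

\begin{lemma}\label{l:poles}
Let $\cG_{\delta_1\delta_2}(w_1,w_2)$ be holomorphic on an open subset of $|\Re w_1|+|\Re w_2|<\frac12$. Suppose that $\cG_{\delta_1\delta_2}$ is unchanged by reversing $\delta_1$ when $w_1=0$, by reversing $\delta_2$ when $w_2=0$, and by reversing both signs when $\delta_1w_1+\delta_2w_2=0$. Then $\sum Z_{\delta_1\delta_2}\cG_{\delta_1\delta_2}$ is holomorphic there. In particular $\cM$ is holomorphic.
\end{lemma}

\begin{proof}
The poles are at most simple and lie on $w_1=0$, $w_2=0$ and $w_1=\pm w_2$. On the first two lines the residues cancel in pairs, since $\kappa_\fa^+(0)=\kappa_\fa^-(0)$. On the others, recall that the residue of $D_\fa$ does not depend on $\fa$. Cancellation is then immediate for $w_1=w_2$. For $w_1=-w_2$ it amounts to
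\[
\sum_\fa\kappa_\fa^-(w)\kappa_\fa^-(-w)=\kappa^+_\infty(w)\kappa^+_\infty(-w).
\]
By \eqref{e:fourier}, this is the $(\infty,\infty)$ entry of the functional equation of the scattering matrix \cite[Chapter 6]{Iw}. Finally, the factors $(2\pi)^{-2\xi}H_0(\xi)$ in \eqref{e:M} satisfy the hypothesis because $\xi$ does.
\end{proof}

\begin{proposition}\label{p:diag}
Assume \eqref{e:hyp}. The terms of Proposition~\ref{p:second} other than $\OD_\fa(w)$ contribute $\cM+O(T^\epsilon GQ\br t^{1/2})$ to \eqref{e:S2}.
\end{proposition}

\begin{proof}
Put $\cD_\delta(w)=\sum_{\delta_1}Z_{\delta_1\delta}(w_1,w)H(\delta_1w_1,\delta w)$. The contribution is
\[
\sum_{\delta=\pm}\frac1{2\pi i}\int\cD_\delta(\delta w)W_\delta(w)\,dw .
\]
Move both segments to $\Re w=-\frac12+\epsilon$. Since $W_-(w)=-W_+(-w)$, the residues add up to those of $(\cD_++\cD_-)W_+$ in $|\Im(w-w_2)|\le U$, all near the imaginary axis. By Lemma~\ref{l:poles} and the symmetry of $H$, the sum $\cD_++\cD_-$ is holomorphic there. So only $w=w_2$ contributes, and it gives $\cM^*$.

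On the new segments put $\lambda=\Im(\delta_1w_1+w)$. Then $\zeta(1+2w)\ll T^\epsilon\br t^{1/2}$, and \eqref{e:convex} and Lemma~\ref{l:H} give
\[
D_\fa(1+\delta_1w_1+w)\,H(\delta_1w_1,w)\ll T^\epsilon G\br\lambda^{1+\epsilon}\br{\lambda/Q}^{-B}\ll T^\epsilon GQ .
\]
The remaining integrals are therefore $O(T^\epsilon GQ\br t^{1/2})$.

The sums $\cM$ and $\cM^*$ differ only in the terms with $\delta_2=-1$. So it remains to bound $H(a-2w_2,w_2)-H(a,-w_2)$ for $a=\pm w_1$. By Lemma~\ref{l:H}, both terms are negligible unless $|a-w_2|\le QT^\epsilon$. For $|r|\asymp T$ and $w=o(T)$, Stirling's formula gives
\[
\frac{\gamma'}\gamma(w,r)=\log\frac{r^2+(w+\frac{k-1}2)^2}{4\pi^2}+O(T^{-2}),
\]
where the derivative is in $w$. Hence
\[
\log\frac{\gamma(a-2w_2,r)\gamma(w_2,r)}{\gamma(a,r)\gamma(-w_2,r)}
=\int_0^{a-w_2}\Big(\frac{\gamma'}\gamma(w-w_2,r)-\frac{\gamma'}\gamma(w+w_2,r)\Big)dw\ll\frac{T^\epsilon\br tQ^2}{T^2}.
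\]
Both integrands defining $H$ are $O(T|h(r)|)$ for these $r$, and $\big||r|-T\big|>T/4$ is negligible. So the difference is $\ll T^\epsilon G\br tQ^2/T$. By \eqref{e:hyp} this is $O(T^\epsilon GQ\br t^{1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The error term}
Lemma~\ref{l:H} and $Z_{\delta_1\delta_2}\ll T^\epsilon$ give $\cM\ll T^{1+\epsilon}G$. When \eqref{e:hyp} holds, \eqref{e:main} follows from \eqref{e:S2} and Propositions~\ref{p:second}, \ref{p:OD} and~\ref{p:diag}. This includes every $|t|\le T^{2/3}$, and every $|t|\le G^2$ when $t'=t$.

For the rest of the proof we return to the original weight \eqref{e:h}. Suppose that \eqref{e:hyp} fails, and put $G'=\max(G,|t|^{1/2})\le T^{2/3}$. Then $GQ(Q+|t|)^{1/2}\ge TG'$, so it suffices to show that $S\ll T^{1+\epsilon}G'$. On the real line $h$ is positive and increases with $G$, and the non-real $r_j$ are negligible by \eqref{e:poly}. By Cauchy's inequality we may therefore assume $f=g$ and $t'=t$, and replace $G$ by $G'$. Now \eqref{e:hyp} holds, and the case already proved gives $S\ll T^{1+\epsilon}G'$.

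\subsection{The main term at $t=0$}
Let $Y=2\log(T/2\pi)$. For $\xi,w_1\ll1/\log T$, Stirling's formula gives
\[
(2\pi)^{-2\xi}H_0(\xi)=2\pi^{-3/2}\frac{T^2}{T^2+R}\,TG\,e^{Y\xi}+O(G^2).
\]
By Lemma~\ref{l:poles}, the function
\[
\sum_{\delta_1,\delta_2}Z_{\delta_1\delta_2}(w_1,w_2)\,e^{Y(\delta_1w_1+\delta_2w_2)}
\]
is holomorphic at the origin. Call its value there $p(Y)$. The maximum principle on the torus of \S\ref{ss:red} gives
\[
\cM(\tfrac12,0)=2\pi^{-3/2}\frac{T^2}{T^2+R}\,TG\,p(Y)+O(T^\epsilon G^2).
\]

Approach the origin along a line on which $w_1w_2(w_1^2-w_2^2)\ne0$. As $\kappa^\pm_\fa(0)=\mathbf 1_{q=N}\prod_{p\mid N}(1-p^{-1})$, the leading term of $Z_{\delta_1\delta_2}$ is
\[
\frac{c\,\delta_1\delta_2}{4w_1w_2(\delta_1w_1+\delta_2w_2)^{d-2}},\qquad
c=\prod_{p\mid N}(1-p^{-1})^2\cdot\begin{cases}D_\infty(1)&\text{if }f\ne g,\\ \Res_{s=1}D_\infty(s)&\text{if }f=g.\end{cases}
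\]
Here $c\ne0$; for $f\ne g$ this is the non-vanishing of $L(1,f\times\bar g)$ \cite{Sh}. Expanding the exponentials shows that $p$ is a polynomial, with leading term
\[
\frac{cY^d}{d!}\sum_{\delta_1,\delta_2}\frac{\delta_1\delta_2(\delta_1w_1+\delta_2w_2)^2}{4w_1w_2}=\frac{2c}{d!}\,Y^d .
\]
Since $Y=2\log T-2\log2\pi$ and $D_\infty(s)=L(s,f\times\bar g)/\zeta^{(N)}(2s)$, this gives \eqref{e:c}. \qed

\end{document}
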